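\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\io}{\int_\Omega}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\dn}{\partial_{\bn}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Fs}{F_{\rm sep}}
\newcommand{\Fl}{F_{\rm log}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{On the Cahn-Hilliard-Darcy system with mass source\\
and non-dissipative boundary conditions}
\author{Claude}
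\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat the Cahn-Hilliard-Darcy system of tumor growth under two sets of boundary
conditions for which the energy balance contains an unsigned boundary integral of the
same order as the dissipation. Their solvability was left open by Schimperna. For the
first set we obtain global weak solutions for large data in two and three dimensions, for
both the strongly separating and the logarithmic potential, and unique global strong
solutions in two dimensions. For the second set, weak solutions exist until the tumor fills
the domain, and this can happen in finite time. The main tool is an elliptic inequality
with an explicit constant, independent of the domain and of the potential, which bounds the
Korteweg force by the gradient of the chemical potential. We need an explicit bound on
the ratio of permeability to mobility, which the original system satisfies. We also show
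that the energy estimate fails when this ratio is large.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35D30, 35K61, 35Q35, 76D27, 92C30.

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a smooth, bounded and connected open set, with
boundary $\Gamma$ and outer normal $\bn$. This paper concerns the system
\begin{align}
 &\fhi_t+\vu\cdot\nabla\fhi=\Delta\mu+(1-\fhi)S,\label{phase}\\
 &\mu=-\Delta\fhi+f(\fhi)-\lambda\fhi,\label{mu}\\
 &\dive\vu=S,\qquad \vu=\kappa(-\nabla p+\mu\nabla\fhi),\label{darcy}\\
 &S=-(1+\fhi)\gamma(x,t,\fhi).\label{S}
\end{align}
It describes a mixture of tumor cells ($\fhi=1$) and healthy cells ($\fhi=-1$) with
chemical potential $\mu$, velocity $\vu$ and pressure $p$; see \cite{GLSS} for the
modeling. The bounded function $\gamma$ accounts for proliferation and death, and
$\kappa>0$ is the ratio of permeability to mobility. For $\kappa=1$ this is the system
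of \cite{S}. The function $f=F'$ is singular at $\pm1$. The two model cases are the
strongly separating potential of \cite{S} and the logarithmic potential:
\begin{equation}\label{pots}
 \Fs(r)=-\ln(1-r^2),\qquad
 \Fl(r)=\theta\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big],\quad\theta>0.
\end{equation}

An impermeable boundary forces $S$ to have zero mean. This can be assumed of a prescribed
source, as in \cite{JWZ}, and it is no issue when $S=0$ (see, e.g., \cite{FW,G,GGW}). For a
source depending on $\fhi$, one lets the fluid cross $\Gamma$, for instance by imposing a
Dirichlet condition on the pressure. There are two customary pressures, namely $p$ and
$q=p-\fhi\mu$, the latter giving $\vu=-\kappa(\nabla q+\fhi\nabla\mu)$. There are also two
customary no-flux conditions: $\dn\mu=0$ for the diffusive flux, and
$\dn\mu=\fhi\,\vu\cdot\bn$ for the total flux. Together with $\dn\fhi=0$, this gives four
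boundary value problems. In each of them the energy
\[
 \calE(\fhi)=\frac12\|\nabla\fhi\|^2+\io\Big(F(\fhi)-\frac\lambda2\fhi^2\Big)
\]
formally satisfies
\begin{equation}\label{balance}
 \frac{d}{dt}\calE+\|\nabla\mu\|^2+\frac1\kappa\|\vu\|^2
 =\io\big((1-\fhi)\mu+p\big)S+\int_\Gamma\big(\mu\,\dn\mu-p\,\vu\cdot\bn\big).
\end{equation}

The boundary integral vanishes in two of the four cases. The choice $q=0$,
$\dn\mu=\fhi\,\vu\cdot\bn$ was made for this reason by Garcke and Lam \cite{GL}, for regular
potentials. It was then studied for singular potentials in \cite{FLRS,GLRS}. The choice
$p=0$, $\dn\mu=0$ is the one of Schimperna \cite{S}, who obtained global weak solutions for
$F=\Fs$, and strong ones for $d=2$. The remaining two cases are
\begin{align}
 &\dn\fhi=0,\qquad \dn\mu=0,\qquad q=p-\fhi\mu=0 &&\text{on }\Gamma,\tag{P1}\label{P1}\\
 &\dn\fhi=0,\qquad \dn\mu=\fhi\,\vu\cdot\bn,\qquad p=0 &&\text{on }\Gamma.\tag{P2}\label{P2}
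\end{align}
Here the boundary integral equals $\mp\int_\Gamma\fhi\mu\,\vu\cdot\bn$. Existence for
\eqref{P1} and \eqref{P2} is posed as an open problem in \cite[Subsec.~4.3]{S}, and we know
of no later result on it. The obstacle is that this integral has no sign and, under the
scaling $\fhi(x)\mapsto\fhi(nx)$, is exactly as large as the dissipation. Hence trace and
interpolation inequalities cannot turn it into a lower order term.

We settle both problems. There are two main steps. The first is the inequality
\begin{equation}\label{keyintro}
 \|\fhi\nabla h-\Delta\fhi\,\nabla\fhi\|\le\frac{31}{20}\|\nabla h\|
 \qquad\text{if }\ h=-\Delta\fhi+f(\fhi),\quad \dn\fhi=0,\quad |\fhi|\le1 .
\end{equation}
It bounds the boundary integral by $\frac85\|\nabla\mu\|\|\vu\|$, up to lower order terms.
Since $\frac85<2$, this is absorbed by the left hand side of \eqref{balance} when
$\kappa=1$. Inequality \eqref{keyintro} is in the spirit of the estimates of Bernis \cite{B}
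and of the systematic integration by parts of J\"ungel and Matthes \cite{JM}. Here the
multiplier solves a Riccati equation, and its sign is chosen so that the singular term can
be discarded.

The second step concerns what \cite{S} calls inconsistency: the mean value of $\fhi$ may
reach $\pm1$, after which \eqref{mu} has no meaning. For \eqref{P2} this does occur. For
\eqref{P1} and $F=\Fs$ it is excluded by the energy bound, as in \cite{S}. For \eqref{P1}
and $F=\Fl$ the energy is finite at the pure phases, and we need a different argument. We
compare the logarithmic decay rates of the mass of the minority phase and of a relative
energy.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:energy} contains
\eqref{keyintro} and the energy estimate. In Section~\ref{sec:appro} we construct weak
solutions, control their mean value, and discuss the restriction on $\kappa$.
Section~\ref{sec:rego} deals with strong solutions in the plane.

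\section{Assumptions and main results}\label{sec:main}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $V_0=H^1_0(\Omega)$, also for vector fields. The
norms of $H$ and $L^r(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_r$, the mean value of $v$ is
$v_\Omega$, and $A:V\to V'$ is the Neumann Laplacian. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\lambda\ge0$ and $0<\kappa\le3/2$.
\item[(A2)] $F\in C^2(-1,1)$, $F(0)=f(0)=0$, $f(r)\to\pm\infty$ as $r\to\pm1$, and
$1+f^2\le c_Ff'$ for some $c_F>0$. We extend $F$ by its limits at $\pm1$, and by $+\infty$
outside $[-1,1]$.
\item[(A3)] $\gamma:\Omega\times(0,\infty)\times[-1,1]\to\RR$ is bounded, measurable in
$(x,t)$, and continuous in its last argument.
\item[(A4)] $\fhi_0\in V$, $F(\fhi_0)\in L^1(\Omega)$ and $(\fhi_0)_\Omega\in(-1,1)$.
\end{itemize}
Both potentials in \eqref{pots} satisfy (A2). Integrating $(-1/f)'\ge1/c_F$ up to $\pm1$
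shows that $(1-r^2)|f(r)|$ is bounded. Hence
\begin{equation}\label{psi}
 \psi(r):=\frac{1+f(r)^2}{f'(r)}+(1-r^2)\big(1+|f(r)|\big)
\end{equation}
is bounded and continuous on $(-1,1)$.

\begin{defi}
A \emph{weak solution} on $(0,T)$ is a quadruplet $(\fhi,\mu,p,\vu)$ with
\begin{gather*}
 \fhi\in W^{1,4/3}(0,T;V')\cap L^\infty(0,T;V)\cap L^4(0,T;H^2(\Omega))
 \cap L^2(0,T;W^{2,6}(\Omega)),\qquad |\fhi|<1\ \text{a.e.},\\
 f(\fhi)\in L^2(0,T;L^6(\Omega)),\qquad \mu,\,p\in L^2(0,T;V),\qquad
 \vu,\ \mu\nabla\fhi\in L^2(0,T;H).
\end{gather*}
It must satisfy \eqref{mu}--\eqref{S}, $\dn\fhi=0$, $\fhi(0)=\fhi_0$ and, for all
$\eta\in V$ and a.e.\ $t$,
\begin{align*}
 &p-\fhi\mu\in V_0,&&\langle\fhi_t,\eta\rangle+\io\nabla\mu\cdot\nabla\eta
   =\io\big((1-\fhi)S-\vu\cdot\nabla\fhi\big)\eta&&\text{in case \eqref{P1}},\\
 &p\in V_0,&&\langle\fhi_t,\eta\rangle+\io\nabla\mu\cdot\nabla\eta
   =\io\big(\fhi\,\vu\cdot\nabla\eta+S\eta\big)&&\text{in case \eqref{P2}}.
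\end{align*}
A weak solution on $[0,T_*)$ is one on $(0,T)$ for every $T<T_*$. It is \emph{global} if
$T_*=\infty$.
\end{defi}

\begin{teor}\label{teo:1}
Assume {\rm(A1)--(A4)} and one of the following:
\begin{itemize}
\item[\rm(i)] $F(\pm1)=+\infty$, as is the case for $F=\Fs$;
\item[\rm(ii)] $F=\Fl$, with $\kappa\le1$ if $d=3$.
\end{itemize}
Then problem \eqref{P1} has a global weak solution, and $|\fhi_\Omega(t)|<1$ for all
$t\ge0$.
\end{teor}

\begin{teor}\label{teo:2}
Assume {\rm(A1)--(A4)}. Then problem \eqref{P2} has a weak solution on some interval
$[0,T_*)$, where either $T_*=\infty$ or $\fhi_\Omega(t)\to1$ as $t\nearrow T_*$. Both
alternatives occur.
\begin{itemize}
\item[\rm(a)] If $\gamma(x,t,r)\ge-c(1-r)$ for some $c\ge0$, then $T_*=\infty$.
\item[\rm(b)] If $\gamma\le-\gamma_0<0$, there is no weak solution on $(0,T)$ for
$T>\gamma_0^{-1}\ln\frac{2}{1+(\fhi_0)_\Omega}$.
\end{itemize}
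\end{teor}

Thus, under the hypotheses of \cite{S}, global existence holds for \eqref{P1}, whereas for
\eqref{P2} it fails exactly through saturation of the mass. In the plane we can say more.

\begin{teor}\label{teo:3}
Let $d=2$, $F\in\{\Fs,\Fl\}$, and assume {\rm(A1)} and {\rm(A3)}. Let $\gamma$ be Lipschitz
continuous in $(x,r)$, uniformly in $t$. Let $\fhi_0\in H^3(\Omega)$ satisfy $\dn\fhi_0=0$
and $\|\fhi_0\|_\infty<1$. Then \eqref{P1} has exactly one global solution such that, for
every $T>0$,
\[
 \fhi\in C([0,T];H^3(\Omega))\cap L^2(0,T;H^5(\Omega))\cap H^1(0,T;V),\qquad
 \max_{\overline\Omega\times[0,T]}|\fhi|<1 .
\]
\end{teor}

We do not obtain existence for arbitrary $\kappa$. Proposition~\ref{prop:large} shows that
the energy estimate itself is false when $\kappa$ is large.

We will use the following standard facts (see \cite{Br} and \cite[Sec.~7]{GGW}). The
subdifferential in $H$ of $\frac12\|\nabla\fhi\|^2+\io F(\fhi)$ is
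$\fhi\mapsto h=-\Delta\fhi+f(\fhi)$. Its domain consists of the $\fhi\in H^2(\Omega)$ with
$\dn\fhi=0$, $|\fhi|<1$ a.e.\ and $f(\fhi)\in H$. Moreover,
\begin{equation}\label{ell}
 \|f(\fhi)\|_r\le\|h\|_r,\qquad \|\fhi\|_{W^{2,r}(\Omega)}\le C_r(1+\|h\|_r),
 \qquad 2\le r<\infty .
\end{equation}
In particular, $\fhi\in W^{2,6}(\Omega)\subset C^1(\overline\Omega)$ if $h\in V$.

\section{Energy estimate}\label{sec:energy}

All the estimates of this section hold at a fixed time. They will be applied both to
approximate and to exact solutions.

\begin{lemm}\label{lem:key}
Let $h\in V$, and let $\fhi$ solve $-\Delta\fhi+f(\fhi)=h$, $\dn\fhi=0$. Set
$m=-\Delta\fhi$ and $L=31/20$. Then
\begin{gather}
 \|m\|^2+\io f'(\fhi)|\nabla\fhi|^2\le\|\nabla h\|\,\|\nabla\fhi\|,\label{basic}\\
 \|\fhi\nabla h+m\nabla\fhi\|\le L\|\nabla h\|.\label{key}
\end{gather}
\end{lemm}

\begin{proof}
\emph{Step 1: the multiplier.} We have
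\[
 \int_{-1}^1\frac{ds}{L^2-s^2}=\frac{20}{31}\ln\frac{51}{11}<0.99 .
\]
Hence there is $r_0\in(1,L)$ such that
\[
 \sigma(r):=\frac1{r_0}-\int_r^{r_0}\frac{ds}{L^2-s^2}\in\Big(0,\frac1{r_0}\Big]
 \qquad\text{for all }|r|\le r_0 .
\]
The function $k(r)=r-1/\sigma(r)$ then satisfies, on $[-r_0,r_0]$,
\[
 k\le0,\qquad k'-1=\frac{(k-r)^2}{L^2-r^2}.
\]
For $\va,\vb\in\RR^d$ it follows that
\begin{equation}\label{square}
 L^2|\va|^2+k'(r)|\vb|^2+2k(r)\,\va\cdot\vb-|r\va+\vb|^2
 =\frac{\big|(L^2-r^2)\va+(k(r)-r)\vb\big|^2}{L^2-r^2}\ge0 .
\end{equation}

\emph{Step 2: a regular nonlinearity.} Suppose for the moment that $f$ is replaced by a
nondecreasing Lipschitz function of class $C^1(\RR)$, and that $\fhi\in W^{2,6}(\Omega)$
satisfies $|\fhi|\le r_0$. Then $m\in V$, with $\nabla m=\nabla h-f'(\fhi)\nabla\fhi$.
Testing $m=-\Delta\fhi$ by $m$ gives \eqref{basic}.

Now set $\va=\nabla h$ and $\vb=m\nabla\fhi$, and test by
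$k(\fhi)(m^+)^2\in W^{1,3/2}(\Omega)$. This gives
\[
 \int_{\{m>0\}}\big(k'(\fhi)|\vb|^2+2k(\fhi)\,\va\cdot\vb\big)
 =\io k(\fhi)(m^+)^3+2\io k(\fhi)\,m^+f'(\fhi)|\nabla\fhi|^2\le0 .
\]
By \eqref{square} with $r=\fhi$, we deduce
\[
 \int_{\{m>0\}}|\fhi\va+\vb|^2\le L^2\int_{\{m>0\}}|\va|^2 .
\]
Replacing $(\fhi,h,f(r))$ by $(-\fhi,-h,-f(-r))$ changes the signs of $m$ and $\va$, and
leaves $\fhi\va+\vb$ unchanged. So the same inequality holds on $\{m<0\}$. On $\{m=0\}$ it
holds pointwise, since $r_0<L$. Adding the three contributions gives \eqref{key}.

\emph{Step 3: the singular nonlinearity.} As in \cite{S}, let $f_n\in C^1(\RR)$ coincide
with $f$ on $[-1+\frac1n,1-\frac1n]$ and be affine on each side of this interval. Let
$\fhi_n$ solve
\[
 \fhi_n-\Delta\fhi_n+f_n(\fhi_n)=h+\fhi,\qquad \dn\fhi_n=0 .
\]
Testing by $\fhi_n^5$ and by $f_n(\fhi_n)^5$ bounds $\fhi_n$ and $f_n(\fhi_n)$ in
$L^6(\Omega)$. Hence $\fhi_n$ is bounded in $W^{2,6}(\Omega)$. By Fatou's lemma, any limit
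point lies in $(-1,1)$ a.e. It therefore solves the same strictly monotone problem with $f$
in place of $f_n$, and so it equals $\fhi$.

Thus $\fhi_n\to\fhi$ in $C^1(\overline\Omega)$ and weakly in $W^{2,6}(\Omega)$. In
particular, $|\fhi_n|\le r_0$ for large $n$, and $h_n=h+\fhi-\fhi_n\to h$ in $V$. We apply
Step~2 to $(\fhi_n,h_n,f_n)$ and conclude by weak lower semicontinuity and Fatou's lemma.
\end{proof}

To cover the time-discrete problem, we allow a lag in the concave term. Let
$\chi,\fhi,\mu\in V$ and $g\in L^\infty(\Omega)$ satisfy
\begin{equation}\label{state}
 |\chi|\le1,\quad |g|\le\sup|\gamma|,\qquad
 \mu=-\Delta\fhi+f(\fhi)-\lambda\chi,\quad\dn\fhi=0,\qquad S=-(1+\fhi)g .
\end{equation}
Let $\zeta\in V_0$ solve $\Delta\zeta=S$. Then $\zeta$ is bounded in $W^{2,r}(\Omega)$ for
each $r<\infty$, so that $\|\nabla\zeta\|_\infty\le C$. Let $Q$ be the orthogonal
projection of $H$ onto $(\nabla V_0)^\perp$, the space of all solenoidal fields. Then
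\eqref{darcy}, with the boundary condition on the pressure, is equivalent to
\begin{equation}\label{w}
 \vu=\vw+\nabla\zeta,\qquad
 \vw=\begin{cases}-\kappa\,Q(\fhi\nabla\mu)&\text{in case \eqref{P1}},\\
 \phantom{-}\kappa\,Q(\mu\nabla\fhi)&\text{in case \eqref{P2}}.\end{cases}
\end{equation}
The pressure is recovered from the component in $\nabla V_0$. We define $\calG\in V'$ by
\begin{equation}\label{G}
 \langle\calG,\eta\rangle=\io\big((1-\fhi)S-\vu\cdot\nabla\fhi\big)\eta\ \ \text{for \eqref{P1}},
 \qquad
 \langle\calG,\eta\rangle=\io\big(\fhi\,\vu\cdot\nabla\eta+S\eta\big)\ \ \text{for \eqref{P2}},
\end{equation}
so that the evolution equation reads $\fhi_t+A\mu=\calG$. Throughout the paper we abbreviate
\[
 X=\|\nabla\fhi\|^2,\quad K^2=X+\|\nabla\chi\|^2,\quad D=\|\nabla\mu\|,\quad
 W=\|\vw\|,\quad \calD=D^2+W^2 .
\]

\begin{lemm}\label{lem:energy}
There is $c_0\in(0,1)$, equal to $0.19$ if $\kappa\le1$, such that \eqref{state} implies
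\begin{align}
 \|\nabla(\fhi\mu)\|&\le\tfrac85D+CK,\label{prod}\\
 \langle\calG,\mu\rangle&\le D^2-c_0\calD+C\Big(K^2+\io\psi(\fhi)\Big)
   &&\text{in case \eqref{P1}},\label{en1}\\
 \langle\calG,\mu\rangle&\le D^2-c_0\calD+C\big(1+K^2+|\mu_\Omega|\big)
   &&\text{in case \eqref{P2}}.\label{en2}
\end{align}
Moreover,
\begin{equation}\label{meanmu}
 |\mu_\Omega|\le C_\delta(1+D+K)\qquad\text{if }\ |\fhi_\Omega|\le1-\delta .
\end{equation}
\end{lemm}

\begin{proof}
We apply Lemma~\ref{lem:key} with $h=\mu+\lambda\chi$. By \eqref{basic},
\begin{equation}\label{J}
 J^2:=\|m\|^2+\io f'(\fhi)|\nabla\fhi|^2\le(D+\lambda\|\nabla\chi\|)\sqrt X ,
\end{equation}
so $J\le\varepsilon D+C_\varepsilon K$ for every $\varepsilon>0$. As in
\cite[Sec.~3]{S}, the second term of $J^2$ controls $f(\fhi)\nabla\fhi$: by (A2),
$\|f(\fhi)\nabla\fhi\|\le\sqrt{c_F}\,J$. Since
\[
 \nabla(\fhi\mu)=(\fhi\nabla h+m\nabla\fhi)+f(\fhi)\nabla\fhi
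 -\lambda(\fhi\nabla\chi+\chi\nabla\fhi)
\]
and $L<8/5$, inequality \eqref{prod} follows from \eqref{key}.

By \eqref{w}, the contribution of $\vw$ to $\langle\calG,\mu\rangle$ in the two cases is,
respectively,
\[
 -\io\vw\cdot\mu\nabla\fhi=-\io\vw\cdot\nabla(\fhi\mu)-\frac{W^2}\kappa,\qquad
 \io\vw\cdot\fhi\nabla\mu=\io\vw\cdot\nabla(\fhi\mu)-\frac{W^2}\kappa .
\]
Both are at most $\frac85DW-W^2/\kappa+CKW$. The quadratic form
$D^2-\frac85DW+W^2/\kappa$ is positive definite for $\kappa\le3/2$, because
$\frac{64}{25}<\frac83$. For $\kappa\le1$ it is at least $\calD/5$.

In case \eqref{P1}, the remaining terms are bounded, by \eqref{psi}, as follows:
\begin{align*}
 \Big|\io\mu\nabla\fhi\cdot\nabla\zeta\Big|+\Big|\io(1-\fhi^2)g\mu\Big|
 &\le C\io\big(|m|+|f(\fhi)|+1\big)\big(|\nabla\fhi|+1-\fhi^2\big)\\
 &\le CJK+CJ\Big(\io\psi(\fhi)\Big)^{1/2}+C\io\psi(\fhi).
\end{align*}
In case \eqref{P2} they are
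$\io\fhi\nabla\zeta\cdot\nabla\mu+\io S\mu\le C(D+|\mu_\Omega|)$. Young's inequality now
gives \eqref{en1} and \eqref{en2}.

The proof of \eqref{meanmu} is the usual one \cite{MZ}. If $|\fhi_\Omega|\le1-\delta$, then
$f(r)(r-\fhi_\Omega)\ge\frac\delta2|f(r)|-C_\delta$ on $(-1,1)$. On the other hand,
\[
 \io f(\fhi)(\fhi-\fhi_\Omega)=\io(h-h_\Omega)(\fhi-\fhi_\Omega)-X\le C\|\nabla h\| .
\]
This bounds $\|f(\fhi)\|_1$, and hence $\mu_\Omega=f(\fhi)_\Omega-\lambda\chi_\Omega$.
\end{proof}

Note that the constant in \eqref{en1} does not depend on $\fhi_\Omega$.

\section{Approximation}\label{sec:appro}

Inequality \eqref{key} relies on the bound on $\fhi$, and the cancellation in
Lemma~\ref{lem:energy} relies on the exact form of \eqref{w}. We therefore regularize
neither the potential nor the Darcy law. We only discretize in time, with the convex
splitting used for instance in \cite{FW}. The first goal is a local result.

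\begin{prop}\label{prop:local}
Let $\calE(\fhi_0)\le\overline E$ and $|(\fhi_0)_\Omega|\le1-2\delta$. Then each of
\eqref{P1}, \eqref{P2} has a weak solution on $(0,T_0)$ with $|\fhi_\Omega|\le1-\delta$,
where $T_0>0$ is nondecreasing in $\delta$ and nonincreasing in $\overline E$. For $s=0$
and for a.e.\ $s>0$, and for all $t\in(s,T_0]$, it satisfies
\begin{align}
 \calE(\fhi(t))+c_0\int_s^t\calD&\le\calE(\fhi(s))+C\int_s^t\Big(X+\io\psi(\fhi)\Big)
   &&\text{in case \eqref{P1}},\label{EI1}\\
 \calE(\fhi(t))+\frac{c_0}2\int_s^t\calD&\le\calE(\fhi(s))+C_\delta\int_s^t(1+X)
   &&\text{in case \eqref{P2}}.\label{EI2}
\end{align}
The constant $C$ is independent of $\delta$ and $\overline E$, and $C_\delta$ is
independent of $\overline E$.
\end{prop}

\subsection{The scheme and its a priori estimates}

Let $\tau>0$ be small. Given $\chi=\fhi_n$ of finite energy, set
\[
 g(x)=\frac1\tau\int_{n\tau}^{(n+1)\tau}\gamma(x,t,\chi(x))\,dt .
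\]
We look for $(\fhi,\mu)=(\fhi_{n+1},\mu_{n+1})$ satisfying \eqref{state} and
\begin{equation}\label{scheme}
 \frac{\fhi-\chi}\tau+(A+\tau)\mu=\calG\quad\text{in }V' .
\end{equation}

First replace $\calG$ by a given $G\in V'$. With
$\|\ell\|_*^2=\langle\ell,(A+\tau)^{-1}\ell\rangle$, the resulting problem is the Euler
equation of the strictly convex and coercive functional
\[
 \frac12\|\nabla\fhi\|^2+\io\big(F(\fhi)-\lambda\chi\fhi\big)
 +\frac\tau2\Big\|G-\frac{\fhi-\chi}\tau\Big\|_*^2 ,
\]
so it has a unique solution. Testing the difference of two such problems by the difference
of the chemical potentials shows that $G\mapsto\mu$ is Lipschitz from $V'$ to $V$. By the
equation and \eqref{ell}, $G\mapsto\fhi$ is then continuous and compact from $V'$ to
$C^1(\overline\Omega)$.

Consequently the map $G\mapsto\calG$ defined by \eqref{w}--\eqref{G} is continuous on
$V'$. It is also compact. Indeed, for \eqref{P1} it sends bounded sets to bounded sets of
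$H$, and for \eqref{P2} $\calG$ depends continuously on
$(\fhi,\mu)\in C^1(\overline\Omega)\times H$.

By convexity, $\io\mu(\fhi-\chi)\ge\calE(\fhi)-\calE(\chi)$. Thus, if $G=s\calG$ with
$s\in[0,1]$, testing by $\mu$ gives
\begin{equation}\label{disc}
 \frac{\calE(\fhi)-\calE(\chi)}\tau+\tau\|\mu\|^2+D^2\le s\langle\calG,\mu\rangle .
\end{equation}
By Lemma~\ref{lem:energy}, the right hand side is at most
$(1-c_0)D^2+C(1+K^2+|\mu_\Omega|)$. Moreover,
\begin{equation}\label{crude}
 X\le2\calE(\fhi)+\lambda|\Omega|,\qquad
 C|\mu_\Omega|\le\frac\tau2\|\mu\|^2+\frac{C'}\tau .
\end{equation}
So, for $\tau$ below a threshold independent of $\chi$, the functions $\fhi$ and $\mu$ are
bounded in $V$ and $G$ is bounded in $V'$, uniformly in $s$. Schaefer's fixed point
theorem yields a solution of \eqref{scheme}.

We turn to bounds independent of $\tau$. Let $N$ be the first index, possibly infinite, such
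that $\calE(\fhi_N)>\overline E+1$ or $|(\fhi_N)_\Omega|>1-\frac32\delta$. For
$1\le n\le N$, \eqref{disc} with $s=1$, Lemma~\ref{lem:energy} and \eqref{crude} give
\[
 X_n+\tau^2\|\mu_n\|^2+\tau\calD_n\le C_1=C_1(\overline E).
\]
Testing \eqref{scheme} by $1$, we then get
\begin{equation}\label{dmean}
 |(\fhi_n-\fhi_{n-1})_\Omega|\le C\tau\big(1+W_n+\tau\|\mu_n\|\big)\le C\sqrt\tau .
\end{equation}
Hence $|(\fhi_n)_\Omega|\le1-\delta$ for all $n\le N$, if $\tau$ is small. We may therefore
use \eqref{meanmu} in place of the second inequality in \eqref{crude}. Summing
\eqref{disc} gives
\[
 \calE(\fhi_n)+\tau\sum_{j=1}^n\Big(\tau\|\mu_j\|^2+\frac{c_0}2\calD_j\Big)
 \le\overline E+C_2n\tau,\qquad n\le N .
\]
If also $n\tau\le1$, summing the first inequality in \eqref{dmean} gives
$|(\fhi_n-\fhi_0)_\Omega|\le C_3\sqrt{n\tau}$. The constants $C_2$, $C_3$ depend only, and
monotonically, on $\delta$ and $\overline E$. By the definition of $N$, it follows that
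\[
 N\tau>T_0:=\min\big\{1,\ C_2^{-1},\ \delta^2/(2C_3)^2\big\}.
\]

Let $\fhi_\tau,\chi_\tau,\mu_\tau,\vu_\tau,g_\tau$ be the piecewise constant interpolants
on $(0,T_0)$, and let $\widehat\fhi_\tau$ be the piecewise linear one. The preceding
estimates, together with \eqref{ell}, \eqref{prod}, \eqref{meanmu} and \eqref{J}, give
uniform bounds for
\begin{gather*}
 \fhi_\tau\ \text{ in }\ L^\infty(0,T_0;V)\cap L^4(0,T_0;H^2(\Omega))\cap L^2(0,T_0;W^{2,6}(\Omega)),\\
 f(\fhi_\tau)\ \text{ in }\ L^2(0,T_0;L^6(\Omega)),\qquad
 \mu_\tau\ \text{ in }\ L^2(0,T_0;V),\qquad
 \vu_\tau,\ \mu_\tau\nabla\fhi_\tau\ \text{ in }\ L^2(0,T_0;H).
\end{gather*}
In particular, $\vu_\tau\cdot\nabla\fhi_\tau$ is bounded in
$L^{4/3}(0,T_0;L^{3/2}(\Omega))$. So $\partial_t\widehat\fhi_\tau$ is bounded in
$L^{4/3}(0,T_0;V')$.

\subsection{Passage to the limit}

We let $\tau\to0$ along a subsequence for which all these quantities converge weakly, or
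weakly star. By the Aubin-Lions-Simon lemma \cite{Si}, $\widehat\fhi_\tau\to\fhi$ in
$C([0,T_0];H)$. Since $\|\fhi_{n+1}-\fhi_n\|_{V'}\le C\tau^{1/4}$, interpolation shows that
$\fhi_\tau$ and $\chi_\tau$ also tend to $\fhi$, uniformly in $H$ and strongly in
$L^2(0,T_0;V)$. We may assume that they converge a.e.

By Fatou's lemma, $|\fhi|<1$ a.e., and hence the weak limit of $f(\fhi_\tau)$ is
$f(\fhi)$. The function $g_\tau$ is the stepwise time average of $\gamma(x,t,\chi_\tau)$,
so it tends to $\gamma(x,t,\fhi)$ in $L^2(0,T_0;H)$. Each of the products
$\fhi_\tau\nabla\mu_\tau$, $\mu_\tau\nabla\fhi_\tau$, $\fhi_\tau\vu_\tau$ and
$\vu_\tau\cdot\nabla\fhi_\tau$ has one strongly convergent factor, so their weak limits are
identified. Finally, $\tau\mu_\tau\to0$. We can thus pass to the limit in \eqref{state},
\eqref{w} and \eqref{scheme}, and we obtain a weak solution. The stated regularity of $p$
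follows from \eqref{darcy} and \eqref{prod}.

Since $0\le F\le|f|$, Vitali's theorem gives $F(\fhi_\tau)\to F(\fhi)$ in
$L^1(\Omega\times(0,T_0))$. So, for a further subsequence,
$\calE(\fhi_\tau(s))\to\calE(\fhi(s))$ for a.e.\ $s$. We sum \eqref{disc} between the times
$s$ and $t$, and use Lemma~\ref{lem:energy}. The left hand sides of \eqref{EI1} and
\eqref{EI2} are lower semicontinuous, and $\psi(\fhi_\tau)\to\psi(\fhi)$ by dominated
convergence. This proves Proposition~\ref{prop:local}.

We now restart the construction at time $T_0$, and iterate. This gives a weak solution on
an interval $[0,T_*)$, with $|\fhi_\Omega|<1$ there. In case \eqref{P1} it satisfies
\eqref{EI1} on the whole interval. We claim that
\begin{equation}\label{alt}
 T_*<\infty\quad\Longrightarrow\quad\lim_{t\nearrow T_*}\fhi_\Omega(t)\in\{-1,1\}.
\end{equation}
First, the limit exists. In case \eqref{P2} we have $\fhi_\Omega'=S_\Omega$, which is
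bounded. In case \eqref{P1}, \eqref{EI1} and Gr\"onwall's lemma give
\begin{equation}\label{globalE}
 \sup_{t<T_*}\calE(\fhi(t))+\int_0^{T_*}\calD<\infty,
\end{equation}
and then $|\fhi_\Omega'|\le C(1+W)\in L^1(0,T_*)$. If the limit belonged to $(-1,1)$, a
single $\delta$ would serve at all the restarting times. The energy would stay bounded, by
\eqref{EI1} or \eqref{EI2}. The lengths of the successive intervals would then be bounded
from below, contradicting $T_*<\infty$.

\subsection{Control of the mean value}

\begin{proof}[Proof of Theorem~\ref{teo:2}]
Every weak solution of \eqref{P2} satisfies
$\fhi_\Omega'=-\big((1+\fhi)\gamma\big)_\Omega$. Thus
$(1+\fhi_\Omega)'\ge-\sup|\gamma|\,(1+\fhi_\Omega)$, which excludes the value $-1$ in
\eqref{alt}. In case (a), $(1-\fhi_\Omega)'\ge-2c(1-\fhi_\Omega)$, which also excludes the
value $1$. In case (b), $2\ge1+\fhi_\Omega(t)\ge(1+(\fhi_0)_\Omega)e^{\gamma_0t}$ as long as
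the solution exists.
\end{proof}

Theorem~\ref{teo:1} follows from \eqref{alt} and the next lemma.

\begin{lemm}\label{lem:mean}
Under the assumptions of Theorem~\ref{teo:1}, consider a weak solution of \eqref{P1} on
$[0,T_*)$, $T_*<\infty$, which satisfies \eqref{EI1} and $|\fhi_\Omega|<1$. Then
$\lim_{t\nearrow T_*}|\fhi_\Omega(t)|<1$.
\end{lemm}

\begin{proof}
As above, \eqref{globalE} holds and the limit exists. In case (i), the claim follows from
\eqref{globalE} and Jensen's inequality, as in \cite{S}. So let $F=\Fl$, and suppose that
$\fhi_\Omega\to1$. The argument for $-1$ is the same, with $\fhi$ replaced by $-\fhi$. Set
\[
 v=1-\fhi\in[0,2],\qquad M=\io v>0 .
\]
Then $M\to0$. We work on an interval $(t_1,T_*)$ on which $M$ is as small as needed.

\emph{Step 1: estimates at a fixed time.} Since $f'(\fhi)\ge\theta/v$, inequality \eqref{J}
with $\chi=\fhi$ gives
\[
 \|\Delta v\|^2+\theta\io\frac{|\nabla v|^2}v\le J^2\le D\sqrt X+\lambda X .
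\]
Let $a=M^{2/5}$. The set $\{v>a\}$ has measure at most $M^{3/5}\le|\Omega|/2$. By the
H\"older and Sobolev-Poincar\'e inequalities,
\[
 \|(v-a)^+\|\le M^{1/5}\|(v-a)^+\|_6\le CM^{1/5}\sqrt X .
\]
Therefore
\[
 X=\int_{\{v\le a\}}|\nabla v|^2-\io(v-a)^+\Delta v\le CM^{2/5}J^2+CM^{1/5}\sqrt X\,J ,
\]
and so $X\le CM^{2/5}J^2$. For small $M$ we deduce
\begin{equation}\label{small}
 \sqrt X\le CM^{2/5}D,\qquad J^2\le(1+CM^{2/5})D\sqrt X,\qquad
 \io|\nabla v|\le C\sqrt M\,J\le CM^{7/10}D .
\end{equation}

Define $\Theta=X^{3/2}/(2MD)$, with $\Theta=0$ if $D=0$ (in which case $X=0$). We have
\[
 X^2\le\|v-v_\Omega\|^2\|\Delta v\|^2\le(1+CM^{2/5})\,\|v-v_\Omega\|^2D\sqrt X .
\]
The quantity $\|v-v_\Omega\|^2$ is at most $\|v\|^2\le2M$. By Nash's inequality, it is also
at most $CM^{4/5}X^{3/5}$ if $d=3$, and at most $CM\sqrt X$ if $d=2$. Hence
\begin{equation}\label{Theta}
 \Theta\le1+CM^{2/5},\qquad\text{and}\qquad
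 \Theta\le\begin{cases}C(X^3/M)^{1/5}&\text{if }d=3,\\ C\sqrt X&\text{if }d=2.\end{cases}
\end{equation}

\emph{Step 2: two differential inequalities.} For the logarithmic potential,
\[
 |F(\fhi)-F(1)|+|\fhi^2-1|+\psi(\fhi)\le Cv^{4/5},\qquad \io v^{4/5}\le CM^{4/5}.
\]
Thus the relative energy $Z:=\calE(\fhi)-\calE(1)+M^{3/4}$ satisfies
\begin{equation}\label{Z}
 \tfrac12X+\tfrac12M^{3/4}\le Z\le\tfrac12X+2M^{3/4}.
\end{equation}
Testing the equation by $1$ and using \eqref{w} and \eqref{small}, we find
\begin{equation}\label{Mprime}
 |M'|\le W\sqrt X+CM^{7/10}D+CM .
\end{equation}
Put $\omega=M^{3/20}$. By Young's inequality,
\begin{equation}\label{young}
 M^{9/20}D+M^{11/30}D^{5/3}\le C\big(\omega D^2+M^{3/4}\big).
\end{equation}
From \eqref{small}, \eqref{Mprime} and \eqref{young} we get
$|(M^{3/4})'|\le C(\omega\calD+M^{3/4})$. Then \eqref{EI1} and \eqref{Z} give
\[
 Z'\le-(c_0-C\omega)\calD+CZ .
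\]
This holds in the sense of measures. Indeed, by \eqref{EI1}, after a modification on a null
set $Z$ is the sum of a locally absolutely continuous function and a nonincreasing one. In
particular, the inequality can be divided by $Z$:
\begin{equation}\label{logZ}
 (\ln Z)'\le-(c_0-C\omega)\frac\calD Z+C .
\end{equation}

Next, \eqref{small}, \eqref{Theta} and \eqref{Z} yield
\[
 Z\sqrt X\le(\Theta+C\omega)MD,\qquad Z\le C(MD)^{2/3}+2M^{3/4}.
\]
We multiply \eqref{Mprime} by $Z/M$ and use these bounds, \eqref{young} and
$WD\le\calD/2$. This gives
\[
 \frac{Z|M'|}M\le(\Theta+C\omega)WD+C\big(M^{11/30}D^{5/3}+M^{9/20}D\big)+CZ
 \le\Big(\frac\Theta2+C\omega\Big)\calD+CZ .
\]
Combining with \eqref{logZ}, we obtain, for every fixed $\beta>0$,
\begin{equation}\label{lyap}
 \Big(\ln\frac{Z^\beta}M\Big)'\le\Big(\frac\Theta2-\beta c_0+C_\beta\,\omega\Big)\frac\calD Z+C_\beta .
\end{equation}

\emph{Step 3: conclusion.} Take $\beta=11/4$ if $d=3$. In this case $\kappa\le1$ and
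$c_0=0.19$, so that $\beta c_0>1/2$. If $d=2$, take $\beta=1/c_0$. By the first bound in
\eqref{Theta}, the coefficient of $\calD/Z$ in \eqref{lyap} is negative near $T_*$. Hence
$Z^\beta\le CM$ near $T_*$, and in particular $Z\to0$. If $d=3$, we also have
$X^3/M\le CZ^{1/4}\to0$.

In both dimensions, the second bound in \eqref{Theta} now shows that $\Theta\to0$. We may
therefore apply \eqref{lyap} once more, with $\beta=1$, and we get $Z\le CM$ near $T_*$.
This contradicts $Z\ge\frac12M^{3/4}$ and $M\to0$.
\end{proof}

\subsection{Further remarks}

We show that Lemma~\ref{lem:energy} cannot hold for all $\kappa$. When $\gamma=0$, in both
problems the rate of change of the energy is
\[
 \mathcal R(\fhi):=\langle\calG,\mu\rangle-D^2
 =\kappa\io Q(\fhi\nabla\mu)\cdot Q(\mu\nabla\fhi)-\|\nabla\mu\|^2,
\]
with $\mu$ given by \eqref{mu}.

\begin{prop}\label{prop:large}
Let $F\in\{\Fs,\Fl\}$, and let $\Omega$ coincide with $\RR^d_+=\{x_d>0\}$ near the origin.
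There is $\kappa_1=\kappa_1(d)$ such that, for $\kappa>\kappa_1$, one can find
$\fhi_n\in C^\infty(\overline\Omega;[\frac14,\frac34])$ with
\[
 \dn\fhi_n=\dn\mu_n=0,\qquad \sup_n\calE(\fhi_n)<\infty,\qquad \mathcal R(\fhi_n)\to+\infty .
\]
\end{prop}

\begin{proof}
Let $\vartheta\in C_c^\infty(\RR^d)$ be even in $x_d$, and put $m=-\Delta\vartheta$. Let
$U$ be the harmonic function in $\RR^d_+$ with finite Dirichlet integral and with the same
trace as $m$. Define
\[
 I(\vartheta)=\int_{\RR^d_+}m\,\nabla\vartheta\cdot\nabla U .
\]
We first choose $\vartheta$ with $I(\vartheta)>0$. Take $\vartheta_2$ whose Laplacian has
nonzero trace. The corresponding $U$ is analytic and not affine. So $\partial_e^2U$ has a
strict sign, for some direction $e$, on some ball of $\RR^d_+$ disjoint from the support of
$\vartheta_2$. Let $\vartheta_1$ be supported in this ball and extended evenly. Since $U$ is
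harmonic, integration by parts gives
\[
 I(\vartheta_2+s\vartheta_1)=I(\vartheta_2)
 +s^2\int_{\RR^d_+}\nabla^2U\,\nabla\vartheta_1\cdot\nabla\vartheta_1 .
\]
The last integral is nonzero if $\vartheta_1$ oscillates fast enough in the direction $e$.
Thus $I\not\equiv0$. Since $I$ is odd, it takes positive values.

Now set $\fhi_n(x)=\frac12+\varepsilon\vartheta(nx)$, for small $\varepsilon>0$ and large
$n$. The boundary conditions hold, and the energy is bounded. After dilation by $n$, the
projections $Q$ converge strongly, on compactly supported fields, to the projection $Q_+$ of
the half space. Indeed, the gradient parts converge weakly, by uniqueness for the Dirichlet
problem, and their norms converge by the energy identity for that problem. The terms
$f(\fhi_n)-\lambda\fhi_n$ are of lower order, and $Q_+\nabla m=\nabla U$. Hence
\[
 n^{d-6}\,\mathcal R(\fhi_n)\to
 \kappa\Big(\frac{\varepsilon^3}2I(\vartheta)
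 +\varepsilon^4\int_{\RR^d_+}Q_+(\vartheta\nabla m)\cdot m\nabla\vartheta\Big)
 -\varepsilon^2\int_{\RR^d_+}|\nabla m|^2 .
\]
The limit is positive if we first take $\varepsilon$ small and then $\kappa$ large.
\end{proof}

So, for large $\kappa$, the growth rate of the energy is not bounded by any locally bounded
function of the energy. We do not know whether solutions can blow up in that regime.

\section{Additional regularity and uniqueness in dimension two}\label{sec:rego}

We prove Theorem~\ref{teo:3}. The higher order estimates of \cite{GLRS,S} write the coupling
terms as a time derivative, which uses the symmetry that \eqref{P1} lacks. We estimate these
terms directly instead.

\emph{Local solutions.} Put $R=(1-\fhi)S-\vu\cdot\nabla\fhi$, with $\vu$ given by
\eqref{w}. As long as $\|\fhi\|_\infty<1$, problem \eqref{P1} is equivalent to
\[
 \fhi_t+A^2\fhi=\mathcal N(t,\fhi):=\Delta\big(f(\fhi)-\lambda\fhi\big)+R .
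\]
Let $Y_0=\{\fhi\in H^3(\Omega):\dn\fhi=0\}$. The map $\mathcal N(t,\cdot):Y_0\to H$ is
bounded and Lipschitz, uniformly in $t$, on bounded sets on which $\|\fhi\|_\infty$ stays
away from $1$. Moreover, $\|e^{-tA^2}\|_{H\to Y_0}\le C(1+t^{-3/4})$. The contraction
principle gives a unique maximal solution $\fhi\in C([0,T_*);Y_0)$ with $|\fhi|<1$. If
$T_*<\infty$, then $\|\fhi\|_{H^3(\Omega)}+(1-\|\fhi\|_\infty)^{-1}$ is unbounded.

For $T<T_*$, maximal $L^2$-regularity gives $\fhi\in L^2(0,T;H^4(\Omega))$. By elliptic
regularity, $Q$ is bounded on $W^{1,r}(\Omega)$ for $1<r<\infty$. It follows that
$\mathcal N\in L^2(0,T;V)$, and so $\fhi\in L^2(0,T;H^5(\Omega))\cap H^1(0,T;V)$. This
justifies the computations below.

Suppose that $T_*<\infty$, and set $\Lambda=1+D$. The solution satisfies \eqref{EI1}, by
Lemma~\ref{lem:energy}. Then \eqref{globalE}, Lemma~\ref{lem:mean}, \eqref{meanmu},
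\eqref{w} and \eqref{J} give, on $(0,T_*)$,
\begin{equation}\label{Lam}
 \Lambda\in L^2(0,T_*),\qquad X\le C,\qquad
 \|\mu\|_V+\|\vu\|+\|\fhi\|_{H^2(\Omega)}^2+\io f'(\fhi)|\nabla\fhi|^2\le C\Lambda .
\end{equation}

\emph{A bound for $\nabla\fhi$.} Let $m=-\Delta\fhi$ and $h=\mu+\lambda\fhi$. Testing
$m=-\Delta\fhi$ by $m^3$ and using $f'\ge0$, we get
\[
 \|m\|_4^4\le3\io m^2\,\nabla h\cdot\nabla\fhi\le C\Lambda\|m\|_4^2\|\nabla\fhi\|_\infty .
\]
We combine this with the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
 \|z\|_\infty\le C\|z\|^{1/3}\|z\|_{W^{1,4}(\Omega)}^{2/3}
\end{equation}
for $z=\nabla\fhi$. We obtain
$\|\nabla\fhi\|_\infty\le C+C(\Lambda\|\nabla\fhi\|_\infty)^{1/3}$, that is,
\begin{equation}\label{lip}
 \|\nabla\fhi\|_\infty^2\le C\Lambda .
\end{equation}

\emph{A bound for $\nabla\mu$.} Set $Y=\Lambda^2+\|\mu\|_{H^3(\Omega)}$. By \eqref{w},
\eqref{lip} and interpolation between $V$ and $H^3(\Omega)$,
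\begin{align*}
 \|\vu\|_V&\le C\big(\|\mu\|_{H^2(\Omega)}+\Lambda^{3/2}\big)\le C(\Lambda Y)^{1/2},\\
 \|\vu\|_{W^{1,4}(\Omega)}&\le C\big(1+\|\mu\|_{W^{2,4}(\Omega)}
 +\Lambda^{1/2}\|\nabla\mu\|_4\big)\le C\Lambda^{1/4}Y^{3/4}.
\end{align*}
By \eqref{GN}, $\|\vu\|_\infty\le C(\Lambda Y)^{1/2}$. For both potentials,
$(1-r^2)^2f'(r)$ is bounded. Therefore, by \eqref{Lam} and \eqref{lip},
\begin{equation}\label{R}
 \|R\|_V^2+\io f'(\fhi)R^2
 \le C+C\Lambda\big(\|\vu\|_V^2+\|\vu\|_\infty^2\big)\le C\Lambda^2Y .
\end{equation}
Since $A\mu=R-\fhi_t$, elliptic regularity gives
$Y\le C(\Lambda^2+\|\nabla\fhi_t\|+\Lambda Y^{1/2})$. Hence
\begin{equation}\label{Y}
 Y\le C\big(\Lambda^2+\|\nabla\fhi_t\|\big),\qquad
 \|\fhi_t\|^2\le2\|\Delta\mu\|^2+2\|R\|^2\le C\Lambda^2Y .
\end{equation}
Pairing $\mu_t=A\fhi_t+(f'(\fhi)-\lambda)\fhi_t$ with $A\mu=R-\fhi_t$, we find
\[
 \frac12\frac d{dt}D^2+\|\nabla\fhi_t\|^2+\io f'(\fhi)\fhi_t^2
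 =\io\nabla\fhi_t\cdot\nabla R+\io f'(\fhi)\fhi_tR+\lambda\io\fhi_t(\fhi_t-R).
\]
By Young's inequality, \eqref{R} and \eqref{Y},
\[
 \frac d{dt}D^2+\|\nabla\fhi_t\|^2\le C\Lambda^2Y\le\frac12\|\nabla\fhi_t\|^2+C\Lambda^2(1+D^2).
\]
As $\Lambda^2\in L^1(0,T_*)$, Gr\"onwall's lemma shows that $\Lambda$ is bounded. Thus
$\mu\in L^\infty(0,T_*;V)$.

\emph{Separation.} This last step is classical in two dimensions (cf.\ \cite{MZ,GGW}). By
\eqref{ell} and the Trudinger inequality, $\|f(\fhi)\|_r\le C\sqrt r$ for all $r\ge2$,
uniformly in time. Hence $\io e^{b|f(\fhi)|}\le C_b$ for every $b>0$. For both potentials
this implies $\io(1-\fhi^2)^{-3}\le C$.

By \eqref{lip}, $\fhi$ is uniformly Lipschitz in space. If $1-\fhi^2=a$ at some point, then
$1-\fhi^2\le2a$ on a set of area at least $ca^2$, and so $c/(8a)\le C$. Therefore
$\|\fhi\|_\infty$ stays away from $1$ on $[0,T_*)$. Then
$\Delta\fhi=f(\fhi)-\lambda\fhi-\mu$ is bounded in $V$, and $\fhi$ is bounded in
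$H^3(\Omega)$. This contradicts the maximality of $T_*$, and Theorem~\ref{teo:3} is proved.
\qed

\begin{thebibliography}{99}

\bibitem{B} F.~Bernis, Integral inequalities with applications to nonlinear degenerate
parabolic equations, in \emph{Nonlinear Problems in Applied Mathematics}, SIAM, 1996, 57--65.

\bibitem{Br} H.~Brezis, Monotonicity methods in Hilbert spaces and some applications to
nonlinear partial differential equations, in \emph{Contributions to Nonlinear Functional
Analysis}, Academic Press, 1971, 101--156.

\bibitem{FW} X.~Feng and S.~Wise, Analysis of a Darcy-Cahn-Hilliard diffuse interface model
for the Hele-Shaw flow and its fully discrete finite element approximation,
\emph{SIAM J. Numer. Anal.} 50 (2012), 1320--1343.

\bibitem{FLRS} S.~Frigeri, K.~F.~Lam, E.~Rocca and G.~Schimperna, On a multi-species
Cahn-Hilliard-Darcy tumor growth model with singular potentials,
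\emph{Commun. Math. Sci.} 16 (2018), 821--856.

\bibitem{GL} H.~Garcke and K.~F.~Lam, On a Cahn-Hilliard-Darcy system for tumour growth with
solution dependent source terms, arXiv:1611.00234.

\bibitem{GLSS} H.~Garcke, K.~F.~Lam, E.~Sitka and V.~Styles, A Cahn-Hilliard-Darcy model for
tumour growth with chemotaxis and active transport,
\emph{Math. Models Methods Appl. Sci.} 26 (2016), 1095--1148.

\bibitem{G} A.~Giorgini, Well-posedness of a diffuse interface model for Hele-Shaw flows,
\emph{J. Math. Fluid Mech.} 22 (2020); arXiv:1903.04457.

\bibitem{GGW} A.~Giorgini, M.~Grasselli and H.~Wu, The Cahn-Hilliard-Hele-Shaw system with
singular potential, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1079--1118.

\bibitem{GLRS} A.~Giorgini, K.~F.~Lam, E.~Rocca and G.~Schimperna, On the existence of strong
solutions to the Cahn-Hilliard-Darcy system with mass source,
\emph{SIAM J. Math. Anal.} 54 (2022), 737--767.

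\bibitem{JWZ} J.~Jiang, H.~Wu and S.~Zheng, Well-posedness and long-time behavior of a
non-autonomous Cahn-Hilliard-Darcy system with mass source modeling tumor growth,
\emph{J. Differential Equations} 259 (2015), 3032--3077.

\bibitem{JM} A.~J\"ungel and D.~Matthes, An algorithmic construction of entropies in
higher-order nonlinear PDEs, \emph{Nonlinearity} 19 (2006), 633--659.

\bibitem{MZ} A.~Miranville and S.~Zelik, Robust exponential attractors for Cahn-Hilliard type
equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.

\bibitem{S} G.~Schimperna, On the Cahn-Hilliard-Darcy system with mass source and strongly
separating potential, arXiv:2202.11446.

\bibitem{Si} J.~Simon, Compact sets in the space $L^p(0,T;B)$,
\emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\end{thebibliography}

\end{document}
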